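\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\sub}[1]{\par\medskip\noindent\refstepcounter{equation}%
(\theequation)\ \textit{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
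\newcommand{\Cliff}{\mathrm{Cliff}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\res}{\mathrm{res}}
\newcommand{\tk}{\tilde\kappa}

\begin{document}
\title{\textbf{Loop groups and twisted $K$-theory at degenerate levels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We remove the regularity hypothesis from the theorem of Freed,
Hopkins and Teleman. For every compact Lie group $G$, and every twisting
that comes from a central extension of the loop group, the twisted
equivariant $K$-theory of $G$ is the group of homotopy classes of admissible
Fredholm representations of the loop group. We also compute this $K$-theory
integrally, for all twistings, in terms of flat orbifolds.
\end{abstract}

\part*{Introduction}

Freed, Hopkins and Teleman \cite{fht1,fht2,fht3} identified the twisted
$K$-theory $K^\tau_G(G)$ of a compact Lie group, acting on itself by
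conjugation, with a Grothendieck group of projective representations of the
loop group. Their most general result, \cite[Theorem 2]{fht3}, allows any $G$
but requires $\tau$ to be \emph{regular}: the bilinear form which $\tau$
defines on a maximal torus must be non-degenerate. This excludes the zero
twisting, and also any twisting whose level vanishes on a simple factor or
degenerates on the centre. We prove the isomorphism without that hypothesis,
for all compact $G$, all twisted loop groups, and all twistings that come from
central extensions. If the centre of $\fg$ has dimension at most two, for
instance if $G$ is semi-simple, every twisting is of this kind.

Two changes are needed on the side of representations. Simple factors of
level zero must act norm-continuously, and they carry no spinors. Irreducible
representations then move in continuous families, so the Grothendieck group
must be replaced by Kasparov's group of Fredholm representations. At a
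regular level neither change has any effect, and our groups and our map are
those of \cite{fht3}.

The closest earlier result at a degenerate level is due to Hu, Kriz and
Somberg \cite{hks}. For simply connected $G$ and $\tau=0$, they describe
$K_G(G)$ by group-completing the space of finite-dimensional representations
of $LG$ that factor through evaluation at finitely many points; they also
treat an involution of $G$. The idea of using such representations at level
zero is theirs. Their proof rests on the theorem of Brylinski and Zhang
\cite{bz}, that $K^*_G(G)$ is the algebra of differential forms on $R(G)$
when $\pi_1G$ is torsion-free. We need no such formula, and so can allow
disconnected groups, torsion in $\pi_1$, and levels that vanish in some
directions only. Related $K$-groups are computed in \cite{ag,acg}, under
connectedness assumptions on the stabilisers and, in the twisted case,
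rationally. The refinements of the theorem in \cite{ft,loi} concern regular
levels.

Several other ingredients are borrowed. That the $K$-theory of a point should
be defined here by $C^*$-algebras is suggested in \cite[Remarks 3.5 and
6.9]{fht3}. Filtering a $C^*$-algebra by highest weights is Higson's method
\cite{hig}; Monk and Voigt \cite{mv} carried it over to $C(G)\rtimes G$ for
simply connected $G$. The irreducible norm-continuous representations were
classified by Janssens and Neeb \cite{jn}. The symmetric powers which
parametrise them are familiar from Weyl modules \cite{cp}, and the topology
of $\Sym^d S^1$ goes back to Morton \cite{mor}.

One class of twistings has no counterpart in our main theorem. Those with a
non-zero component in $H^3$ of the central torus come from no central
extension, so there are no projective representations to compare them with.
We compute their $K$-groups, but offer no other interpretation of them.

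Chapter I contains the statements and definitions, and Chapter II two
examples. Chapter III computes $K^\tau_G(G)$ by restriction to chambers in
the Cartan sub-algebra. Chapter IV filters the representation side by highest
weights. In Chapter V the Dirac family matches the two answers, and Chapter
VI deals with fusion and products. The Appendix determines which twistings
come from central extensions.

\section*{Index of notation}
\begin{tabular}{ll}
$L=\Gamma\ltimes\exp V$, $\cA$ & Twisted loop group; connections (\S\ref{conn})\\
$T$, $N$, $W$, $W^\circ$ & Torus; geodesic loops; affine Weyl groups (\S\ref{conn})\\
$\Lambda^\tau$, $\kappa$, $\tk$, $\fc$ & Weights; level maps; image of $\kappa$ (\S\ref{levels})\\
subscripts $0$, $\times$ & Parts of zero and of non-zero level (\S\ref{levels}, \S\ref{tame})\\
$C_\lambda$, $E_\lambda$, $Q_\lambda$, $\pi_\lambda$ & Chamber, flat and groups of a weight (\S\ref{chambers})\\
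$J$, $\fr$, $L_s$ & Lowest-weight subgroup; spinor directions (\S\ref{adm})\\
$H^\natural$, $H^\flat$, $M$ & Dirac kernels; vacuum module and its group (\S\ref{vac})
\end{tabular}

\part{Statements}

$K$-theory is complex and $\bZ/2$-graded, with compact supports in the orbit
space. Twistings may be graded, and commutation and conjugation follow the
Koszul sign rule. We use freely the agreement between the Fredholm and the
$C^*$-algebraic models of twisted $K$-theory \cite{txl}. A superscript
$\circ$ marks an identity component. Numbered references to \cite{fht3}
follow the arXiv version dated 10 November 2005.

\section{Main theorems}

\sub{The trivial extension.}
Let $G$ be a compact Lie group and $f\in G$. Write $L=L_fG$ for the group of
smooth maps $\gamma:\bR\to G$ with $\gamma(t+2\pi)=f\gamma(t)f^{-1}$, and
$[fG^\circ]$ for the union of the conjugates of the component of $f$. These
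unions partition $G$. Let $R^*(L)$ be Kasparov's representation ring, formed
with norm-continuous unitary representations. Its elements are homotopy
classes of such representations, equipped with a Fredholm operator commuting
with $L$ modulo compact operators.

\begin{maintheorem}\label{thm1}
For all $G$ and $f$, there is a natural ring isomorphism
$R^*(L_fG)\cong K^*_G([fG^\circ])$. If $G$ is connected, then additively
\[
K^*_G(G)\cong\bigoplus_{\lambda\ \mathrm{dominant}}
R(\mathrm{Tors}\,\pi_1G_\lambda)\otimes{\textstyle\bigwedge}^*\bZ^{r_\lambda},
\]
where $G_\lambda$ is the co-adjoint stabiliser of the weight $\lambda$ and
$r_\lambda$ is the dimension of its centre. In particular, $K^*_G(G)$ is a
free abelian group for every connected $G$.
\end{maintheorem}

\sub{General extensions.}
Let $\tau$ be a graded central extension of $L$ by $\bT$. We take it to be
\emph{tame} (\S\ref{tame}); this normalises the cocycle and places no
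condition on the twisting class. Adjoining to $L$ Clifford generators in the
directions where $\tau$ is non-degenerate gives a super-group $L_s$. Its
Fredholm representations form a group $R^{\tau+*}(L_s)$ (Definition
\ref{fred}), on which $R(G)$ acts by fusion (\S\ref{fusion}).

\begin{maintheorem}\label{thm2}
For every compact Lie group $G$, every $f\in G$ and every tame $\tau$, regular
or not, the Dirac family gives an isomorphism of graded $R(G)$-modules
\[
\Phi:R^{\tau+*}(L_s)\longrightarrow K_G^{\tau+*}([fG^\circ]).
\]
For regular $\tau$, it is the isomorphism of \cite[Theorem 2 and \S1.5]{fht3}.
\end{maintheorem}

\sub{The $K$-groups.}
The topological side can be computed for any twisting. The extended affine
Weyl group $W$ acts on the set $\Lambda^\tau$ of $\tau$-weights of a torus
$T$. A weight is \emph{semi-regular} if it is fixed by no reflection from a
simple summand of non-zero level. To such a $\lambda$ we attach in
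\S\ref{chambers} an affine subspace $E_\lambda\subset\ft$, and a group
$Q_\lambda$ acting on it, whose identity component is $T$. A subscript
$\lambda$ on a $K$-group selects the summand where $T$ acts with weight
$\lambda$.

\begin{maintheorem}\label{thm3}
For every compact Lie group $G$, every $f\in G$ and every twisting $\tau$,
restriction gives an isomorphism
\[
\res:K_G^{\tau+*}([fG^\circ])\longrightarrow
\bigoplus_\lambda K^{\tau+*}_{Q_\lambda}(E_\lambda)_\lambda ,
\]
where $\lambda$ runs over representatives of the $W$-orbits of semi-regular
weights.
\end{maintheorem}

Each summand is a twisted $K$-group of the flat orbifold
$E_\lambda/\pi_\lambda$, with $\pi_\lambda=Q_\lambda/T$. For regular $\tau$,
the group $\pi_\lambda$ is finite and $E_\lambda=\ft$, and the Thom
isomorphism recovers \cite[Theorem 7.10]{fht3}.

\section{Technical definitions}

\sub{Connections.}\label{conn}
Move $f$ within its component so that it acts on $\fg$ by a diagram
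automorphism. Let $T$ be the identity component of the $f$-fixed part of the
corresponding maximal torus. Let $\fz\subset\ft$ be the $f$-fixed part of the
centre of $\fg$, and $Z=\exp\fz$. Fix a $G$-invariant inner product on $\fg$,
basic on the simple ideals.

The Lie algebra of $L$ is the direct sum of $\fz$, of its $L^2$-complement
$V$ in the central loops, and of simple, possibly twisted, loop algebras
$\fl_j$, the \emph{simple summands}. We have $L=\Gamma\ltimes\exp V$, where
$\Gamma$ consists of the loops whose velocity has constant central component
\cite[\S2.3, Prop.~10.3]{fht3}. Let $\cA$ be the space of $f$-twisted
connections with constant central component. Holonomy identifies the quotient
stacks of $\cA$ by $\Gamma$ and of $[fG^\circ]$ by $G$, so
\[
K^\tau_G([fG^\circ])=K^\tau_\Gamma(\cA).
\]
Regard $\ft$ as a space of constant connections, let $N\subset\Gamma$ be its
stabiliser, and put $W=N/T$. We use the following standard facts
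\cite[\S\S6.13, 7.5, 9.4, 10.4]{fht3}.
\begin{enumerate}\itemsep0ex
\item[(i)] $W$ is discrete, and acts on $\ft$ properly and cocompactly by
affine isometries, with $\ft/W=\cA/\Gamma$.
\item[(ii)] $W^\circ:=(N\cap\Gamma^\circ)/T$ is the product of the affine Weyl
groups of the $\fl_j$, and $W/W^\circ=\pi_0L$. The words \emph{reflection}
and \emph{wall} always refer to $W^\circ$.
\item[(iii)] For $\xi\in\ft$, the stabiliser $\Gamma_\xi$ is compact, with
maximal torus $T$ normalised by $N_\xi$. Its pairs of opposite roots
correspond to the walls through $\xi$.
\end{enumerate}

\sub{Weights and levels.}\label{levels}
Over $\ft$, any twisting $\tau$ defines a central extension of $T$. The
projective weights form a torsor $\Lambda^\tau$ under the weight lattice,
with an affine action of $W$ \cite[\S6.4]{fht3}. An element of $W$ that
translates $\ft$ by $p$ translates $\Lambda^\tau$ by $\kappa(p)$, for a linear
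map $\kappa:\ft\to\ft^*$ which commutes with the linear parts of $W$.
Topological regularity means that $\kappa$ is invertible. By Schur's lemma,
$\kappa$ respects the decomposition $\ft=\fz\oplus\bigoplus\ft_j$, and is a
multiple of the basic form on each $\ft_j$. Up to a sign convention, this
multiple is the \emph{level} of $\fl_j$.

Let $\fl_0$ and $\fl_\times$ be the sums of the simple summands of zero and of
non-zero level, so that $\ft=\fz\oplus\ft_0\oplus\ft_\times$. Put
$\fc=\kappa(\ft)=\kappa(\fz)\oplus\ft_\times^*$, and let
$\pr:\ft^*\to\fc$ be the orthogonal projection. Consider the affine maps with
linear part $\kappa$ from $\ft$ to the real affine span of $\Lambda^\tau$.
Translations in $W$ fix all of them, so $W$ acts on them through a finite
group. We can therefore choose a $W$-equivariant one, $\tk$.

\sub{Chambers.}\label{chambers}
For $\lambda\in\Lambda^\tau$, let $W'_\lambda$ be generated by the reflections
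fixing $\lambda$, and let $C_\lambda\subset\ft$ be a closed chamber of
$W'_\lambda$. Let $Q_\lambda\subset N$ be the subgroup preserving $\lambda$
and $C_\lambda$, and put $\pi_\lambda=Q_\lambda/T$. The stabiliser of $\lambda$
in $W$ is then $W_\lambda=W'_\lambda\rtimes\pi_\lambda$.

The product of two parallel reflections in a summand of level zero is a
translation killed by $\kappa$. So if one of them fixes $\lambda$, both do.
For semi-regular $\lambda$, it follows that $W'_\lambda$ is an affine Weyl
group. Hence $C_\lambda$ is the orthogonal product of a compact polytope with
a Euclidean space, whose direction contains $\fz\oplus\ft_\times$. We define
$E_\lambda$ as the product of the centroid of the polytope with this space.
It is $Q_\lambda$-invariant.

\sub{Tame extensions.}\label{tame}
A graded central extension of $L$ is \emph{tame} if there is a
$\Gamma$-invariant splitting $V=V_0\oplus V_\times$ such that $\tau$ is the sum
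of an extension of $\Gamma$ and an invariant Heisenberg extension of
$V_\times$, of the type in \cite[Definition 2.4]{fht3}. The analytically
regular extensions of \cite{fht3} are those with $V_0=0$; the trivial
extension has $V_\times=0$. Every extension has the same twisting class as a
tame one, namely its pull-back under $L\to\Gamma\to L$, because this map is
homotopic to the identity through homomorphisms.

\sub{Admissible representations.}\label{adm}
Let $J$ and $L_0$ be the connected normal subgroups of $L$ with Lie algebras
$\fz\oplus\fl_\times\oplus V_\times$ and $\fl_0\oplus V_0$. The extension splits
uniquely over $\fl_0$. Put
\[
\fr=\kappa(\fz)\oplus\fl_\times^*\oplus V_\times^*,\qquad
L_s=L\ltimes\psi(\fr),
\]
where the $\psi(\mu)$ are the odd self-adjoint generators of $\Cliff(\fr)$.
A graded unitary $\tau$-representation $H$ of $L\ltimes\Cliff(\fr)$, on a
separable Hilbert space, is \emph{admissible} if:
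\begin{enumerate}\itemsep0ex
\item[(i)] under $J\ltimes\Cliff(\fr)$, it is a Hilbert sum of irreducible
lowest-weight representations \cite[\S\S2.8--2.9]{fht3}, with arbitrary
multiplicities, whose types lie in finitely many $L$-orbits;
\item[(ii)] the action of $L_0$ is norm-continuous.
\end{enumerate}
A bounded operator commuting with $J$ and $\Cliff(\fr)$ acts on each
multiplicity space in (i). We call it \emph{$J$-compact} if it is compact on
each of them.

\begin{definition}\label{fred}
A \emph{Fredholm representation} is an admissible $H$ with a bounded, odd,
self-adjoint operator $F$ which commutes with $J$ and $\Cliff(\fr)$, and for
which $F^2-1$ and all $\gamma F\gamma^{-1}-F$, $\gamma\in L^\tau$, are
$J$-compact. It is \emph{degenerate} if these operators vanish. The group
$R^{\tau+0}(L_s)$ consists of the Fredholm representations, up to unitary
equivalence, addition of degenerate ones, and norm-continuous homotopy of $F$.
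The group $R^{\tau+1}(L_s)$ is defined in the same way with one more Clifford
generator, fixed by $L$.
\end{definition}

The extra generator plays no part in the arguments, and we omit it from the
notation. For regular $\tau$ we have $J=L^\circ$, and each admissible
representation in the sense of \cite{fht3} gives a Fredholm representation
with $F=0$. For the trivial extension we have $\fr=0$ and $J=Z$. Averaging $F$
over $Z$ shows that the definition then gives $R^*(L)$.

\part{Two examples}

\section{Spectral flow at level zero}

A unitary representation $U$ of $G$ gives a norm-continuous representation of
$LG$ on $L^2(S^1;U)$. The sign $F$ of $-\mathrm i\,d/dt$ commutes with smooth
loops modulo compact operators, so we obtain a class in $R^1(LG)$. The bounded
transforms of the operators $-\mathrm i(d/dt+a)$, for $a\in\cA$, form an
equivariant family of compact perturbations of $F$. By the construction in
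\S\ref{family}, their spectral flow is the image of our class in $K^1_G(G)$.

For $G=\mathrm{SU}(2)$, the irreducible norm-continuous representations of
highest weight $d$ are parametrised by $\Sym^dS^1$. This is a point for $d=0$
and is homotopy equivalent to a circle otherwise. Correspondingly, in Theorem
\ref{thm1} the zero weight contributes $\bZ$ and each other dominant weight
contributes $K^*(S^1)$. The total agrees with the answer
$\bZ[x]\oplus\bZ[x]\,dx$ of \cite{bz}.

\section{Torsion at a mixed level}

Take $G=\mathrm U(2)$. Let $\tau$ be twice the basic extension, minus the
pull-back under $\det$ of the basic extension of $L\mathrm U(1)$. Then
$\Lambda^\tau=\bZ^2$ and, up to sign,
$\kappa(p_1,p_2)=(p_1-p_2,\,p_2-p_1)$. The level is $2$ on $\mathfrak{su}(2)$
and zero on the centre.

For a weight $(a,b)$, the sum $a+b$ is $W$-invariant. The reflections act on
$a-b$ as the reflections in the even integers. So there is one semi-regular
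orbit for each odd value of $a+b$, represented by a weight with $a-b=1$. Here
$E_\lambda=\ft$, and $\pi_\lambda$ is infinite cyclic, generated by a glide
reflection. The quotient is an open M\"obius band, on which the twisting is
trivial because $\tau$ is ungraded. Theorem \ref{thm3} gives
\[
K^{\tau+0}_G(G)=\bigoplus_{a+b\ \mathrm{odd}}\bZ/2,\qquad K^{\tau+1}_G(G)=0 .
\]
Thus, once regularity is dropped, the $K$-theory can be non-zero and pure
torsion, even for a connected group and an ungraded extension. No free group
on irreducible representations can describe it.

\part{Computation of twisted $K_G(G)$}

\section{A highest-weight lemma}

Let $K$ be a compact Lie group with a graded central extension $\tau$. Choose
a maximal torus $T$ and positive roots, and let $Q(K)\subset K$ be the subgroup
preserving both. For a dominant $\tau$-weight $\mu$, let $Q(K)_\mu$ be its
stabiliser in $Q(K)$.

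\begin{lemma}\label{hw}
Taking weight spaces, $U\mapsto(U_\mu)$, is an isomorphism
\[
R^{\tau+*}(K)\longrightarrow\bigoplus_\mu R^{\tau+*}(Q(K)_\mu)_\mu ,
\]
where $\mu$ runs over the dominant $\tau$-weights modulo $Q(K)$.
\end{lemma}

\begin{proof}
The group $Q(K)$ meets every component of $K$, and meets $K^\circ$ in $T$.
Passing to highest-weight vectors is an equivalence from $K^\circ$-modules to
$T$-modules with dominant weights. By functoriality, an action of $Q(K)$ on
the highest-weight vectors extends uniquely to the whole module. So we would
obtain an isomorphism if we replaced each $U_\mu$ by its subspace of
highest-weight vectors.

Choose a Weyl-invariant norm on the weights of $T^\tau$. Suppose that the
highest weights of $U$ lie in the $Q(K)$-orbit of $\nu$. For $\mu$ in that
orbit, $U_\mu$ consists of highest-weight vectors. For any other dominant
$\mu$ with $|\mu|\ge|\nu|$, we have $U_\mu=0$. The two maps therefore differ
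by a unitriangular change. This is invertible, since only finitely many
weights lie below a given norm.
\end{proof}

\section{Restriction to chambers}

\begin{proof}[Proof of Theorem \ref{thm3}]
\step{Step 1: the map.}
Restrict from $K^\tau_\Gamma(\cA)$ to $K^\tau_N(\ft)$. By \cite[Theorem
6.8(i)]{fht3}, which does not use regularity, decomposition into $T$-weights
identifies the latter with a twisted $K_W(\Lambda^\tau\times\ft)$. With compact
supports, this is a direct sum over the orbits of $W$ on $\Lambda^\tau$.
Restricting each summand to its chamber gives
\begin{equation}\label{cham}
K^{\tau+*}_\Gamma(\cA)\longrightarrow
\bigoplus_{\lambda\in\Lambda^\tau/W}K^{\tau+*}_{Q_\lambda}(C_\lambda)_\lambda .
\end{equation}

\step{Step 2: \eqref{cham} is an isomorphism.}
Triangulate $\ft$ invariantly under $W$, so that the walls are subcomplexes
and the stabiliser of each simplex fixes it pointwise. By \S\ref{conn}(iii),
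$\Gamma_\xi$ is constant along each open simplex. Both sides of \eqref{cham}
are $K$-groups of stacks over $\ft/W$, and the map is compatible with the
long exact sequences of the skeleta. Over an open cell, each stack is the
product of the cell with its fibre. By the five lemma, it suffices to treat
the fibre over the orbit of one point $\xi$.

There the source is $R^{\tau+*}(K)$, with $K=\Gamma_\xi$. Since
$C_\lambda/\pi_\lambda=\ft/W_\lambda$, the target is a sum over the $W$-orbits
in $\Lambda^\tau\times W\xi$, that is, over $\mu\in\Lambda^\tau/W_\xi$. The
$\mu$-th term is $R^{\tau+*}(S)_\mu$, where $S\subset N_\xi$ is the stabiliser
of $\mu$ and of a chamber $C\ni\xi$ of $W'_\mu$. The map takes the
$\mu$-weight space.

A reflection through $\xi$ fixes $\mu$ exactly when its co-root pairs to zero
with $\mu$. The chamber $C$ is determined by its tangent cone at $\xi$, which
is a choice of positive system among the roots of $K$ with this property.
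Extend it to a positive system for $K$ by adding the roots whose co-roots pair
positively with $\mu$. Then $\mu$ is dominant and $S=Q(K)_\mu$. After
conjugating all these positive systems to a fixed one, our map becomes that of
Lemma \ref{hw}.

\step{Step 3: the summands.}
If $\lambda$ is semi-regular, shrinking the compact polytope to its centroid
is a proper $Q_\lambda$-equivariant deformation retraction of $C_\lambda$ onto
$E_\lambda$. So we may replace $C_\lambda$ by $E_\lambda$.

Suppose that $\lambda$ is not semi-regular. As $\kappa$ is injective on
$\ft_\times$, the reflections in $\fl_\times$ fixing $\lambda$ generate a
non-trivial \emph{finite} group. The corresponding facets of $C_\lambda$ thus
have linearly independent inward unit normals $n_i$. Let $v$ be the vector in
their span with $\langle v,n_i\rangle=1$ for all $i$. It is fixed by the linear
parts of $Q_\lambda$ and is parallel to all other facets. If $\partial$ is the
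union of the first set of facets, then $(x,t)\mapsto x+tv$ is an equivariant
homeomorphism $\partial\times[0,\infty)\to C_\lambda$. The compactly supported
$K$-theory of such a product vanishes.
\end{proof}

\part{Loop groups and admissible representations}

From now on, $\tau$ is a tame central extension. The factor $V_\times$ can be
discarded. Its lowest-weight module, with spinors, is unique up to parity and
has a one-dimensional vacuum space. Over $\cA$, the Dirac operator in these
directions is a fixed Koszul operator whose kernel is that space
\cite[\S\S10.9, 13.2]{fht3}. Passing to vacuum vectors replaces $L$ by
$\Gamma\ltimes\exp V_0$ and preserves Fredholm representations. We make this
replacement, so that $V_\times=0$.

\section{Summands of non-zero level}

We quote what we need from \cite[Theorem 4, (11.3), Theorems 12.7--12.8,
Propositions 12.2, 12.11 and 13.4]{fht3}. Our Dirac operators are rescaled to
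be self-adjoint, and the signs relating weights to connections are absorbed
in $\tk$.

\begin{proposition}[Freed--Hopkins--Teleman]\label{FHT}
Let $\fl_j$ have non-zero level, with affine Weyl group $W_j$ and an open
alcove $\fa_j\subset\ft_j$. Up to parity, the irreducible graded
lowest-weight modules of $\fl_j^\tau\ltimes\Cliff(\fl_j^*)$ are indexed by the
$\tau$-weights $\nu\in\tk(\fa_j)$. Each carries odd self-adjoint operators
$D_a$, indexed by connections, with these properties.
\begin{enumerate}\itemsep0ex
\item[(i)] $D_a$ is built from the Lie algebra and the Clifford generators,
has compact resolvent, and is equivariant under compatible automorphisms.
The difference $D_a-D_{a'}$ is Clifford multiplication by a fixed multiple of
$a-a'$.
\item[(ii)] For $\xi\in\ft_j$, $D_\xi$ is invertible unless $\tk\xi\in W_j\nu$.
\item[(iii)] If $\tk\xi=\mu\in W_j\nu$, then $\ker D_\xi$ is an irreducible
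graded $\Cliff(\ft_j^*)$-module of weight $\mu$. Every $D_\eta$ with
$\eta\in\ft_j$ preserves it, and acts on it as $\psi(\mu-\tk\eta)$.
\end{enumerate}
\end{proposition}

\sub{Vacuum modules.}\label{vac}
On an admissible $H$, let $D^\times_a$ be the sum of these anti-commuting
operators over the summands of $\fl_\times$. Let $H^\natural$ be the closed span
of the kernels of the $D^\times_\xi$, for $\xi\in\ft$. It is stable under
$L_0N$, under $\Cliff(\fc)$, and under every operator commuting with $J$ and
$\Cliff(\fr)$. Its weights are semi-regular. If $\fl_\times=0$, then
$H^\natural=H$.

Put $\fa=\prod\fa_j\subset\ft_\times$, and let $N^\flat\subset N$ be its
stabiliser. Let $\Lambda^\flat$ be the set of $\tau$-weights whose restriction
to $\ft_\times$ lies in $\tk(\fa)$. Each $W$-orbit of semi-regular weights meets
$\Lambda^\flat$ in exactly one $N^\flat$-orbit, and $Q_\lambda\subset N^\flat$
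for $\lambda\in\Lambda^\flat$. Put
\[
M=L_0N^\flat,\qquad T_c=\exp(\fz\oplus\ft_\times).
\]
Then $M^\circ=L_0T$, the torus $T_c$ is central in $M^\circ$, and
$\pi_0M=\pi_0L$.

A \emph{vacuum module} is a graded unitary $\tau$-representation of
$M\ltimes\Cliff(\fc)$, norm-continuous on $L_0$, whose weights lie in finitely
many $N^\flat$-orbits in $\Lambda^\flat$. An example is the part $H^\flat$ of
$H^\natural$ with weights in $\Lambda^\flat$.

\begin{lemma}\label{vaclemma}
The functor $H\mapsto H^\flat$ is an equivalence from admissible
representations to vacuum modules. It identifies the operators commuting with
$J$ and $\Cliff(\fr)$ with those commuting with $T_c$ and $\Cliff(\fc)$. The
$J$-compact ones are those which are compact on each $T_c$-weight space.
\end{lemma}

\begin{proof}
Let $L_\times$ be the connected normal subgroup with Lie algebra $\fl_\times$.
By Proposition \ref{FHT}, the functor is an equivalence from Hilbert sums of
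lowest-weight modules of $L_\times\ltimes\Cliff(\fl_\times^*)$ to modules for
$\exp\ft_\times$ and $\Cliff(\ft_\times^*)$ with weights in $\tk(\fa)$. It
preserves multiplicity spaces, which gives the assertions on operators.

Now $L=L_\times M$ and $L_\times\cap M=\exp\ft_\times$. An element of $M^\tau$
acts on $L_\times$ by an automorphism preserving $\fa$. Its action on a vacuum
module therefore extends uniquely to a unitary, on the associated
$L_\times$-module, that implements this automorphism. The Clifford generators
from $\kappa(\fz)$ extend in the same way. Uniqueness implies that all relations
persist, and this constructs the inverse functor.
\end{proof}

\section{Summands of level zero}

\sub{Evaluation representations.}\label{eval}
Write $\fl_0=L_f\fg_0$, and let $G_0$ be the simply connected group with Lie
algebra $\fg_0$. The group $L_fG_0$ is connected and simply connected, so its
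map to $L$ lifts canonically to $L^\tau$. Let $\Sigma$ be the covering of the
circle whose fibre is the set of simple roots of $\fg_0$ and whose monodromy
is $f$. It is a union of oriented circles $\Sigma_j$, now indexed by the
$f$-orbits of simple roots.

A point $x\in\Sigma$ selects a point of the circle and a fundamental
representation of the fibre there. This is a representation $U_x$ of $L_fG_0$,
with a unit highest-weight vector $v_x$. For an effective divisor
$\Delta=x_1+\dots+x_m$ on $\Sigma$, let $U_\Delta\subset\bigotimes U_{x_i}$ be
generated by $v_\Delta=\bigotimes v_{x_i}$. Janssens and Neeb \cite{jn} prove
that the irreducible norm-continuous unitary representations of $L_fG_0$ are the
finite tensor products of irreducible evaluation representations at distinct
points. These are precisely the $U_\Delta$.

The fundamental weights identify the twisted loops in the maximal torus of
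$G_0$ with $C^\infty(\Sigma,\bT)$. Such a loop $u$ acts on $v_\Delta$ by
$\prod u(x_i)$, so the $U_\Delta$ are pairwise inequivalent. The $\ft_0$-weight
of $v_\Delta$ is $\sum d_j\varpi_j$, where $d_j$ is the degree of $\Delta$ on
$\Sigma_j$. Here the restricted fundamental weights $\varpi_j$ freely generate
the dominant weights of $\ft_0$. The simple roots of $\fg_0$ restrict to
positive multiples of those of $\fg_0^f$. Consequently:
\begin{equation}\label{extreme}
\parbox{0.82\textwidth}{the $\ft_0$-weights of largest norm in $U_\Delta$ are
the Weyl conjugates of $\sum d_j\varpi_j$, and each has multiplicity one.}
\end{equation}

Write $\lambda_0$ for the restriction of $\lambda\in\Lambda^\tau$ to $\ft_0$, and
suppose that $\lambda_0=\sum d_j\varpi_j$ is dominant. The irreducible
norm-continuous $\tau$-representations of $M^\circ$ of highest weight $\lambda$
are then indexed by the pairs $(b,\Delta)$, where $b$ is a continuous
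functional on $V_0$ and $\Delta$ has degrees $d_j$. Every pair occurs. Indeed,
the kernel of $L_fG_0\times V_0\times T_c^\tau\to(M^\circ)^\tau$ is central. It
lies in the connected torus covering $T^\tau$, because the $f$-fixed part of
the maximal torus of $G_0$ is connected. So it acts on $v_\Delta$ through
$\lambda$, hence trivially.

\sub{The algebras $\fA_n$.}\label{algs}
Fix an $N^\flat$-orbit $\Omega$ of $T_c$-weights occurring in $\Lambda^\flat$.
List the $N^\flat$-orbits in $\Lambda^\flat$ over $\Omega$ as $O_1,O_2,\dots$, in
order of non-decreasing $|\lambda_0|$. Only finitely many lie below any bound.
Fix also a $\Gamma$-invariant continuous seminorm $q$ on $V_0$, and let $B$ be
the set of functionals bounded by $q$. It is convex and invariant, and it is
compact and metrisable in the weak topology.

Let $\cC_n$ be the class of vacuum modules with weights in
$O_1\cup\dots\cup O_n$, on which each $v\in V_0$ acts with norm at most $q(v)$.
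For $\omega\in\Omega$, let $e_\omega$ be the projection onto the $T_c$-weight
space. The operators $\gamma c\,e_\omega$, with $\gamma\in M^\tau$ and
$c\in\Cliff(\fc)$, span a graded $*$-algebra. Let $\fA_n$ be its completion in
the supremum norm over $\cC_n$, and put $\fA_0=0$.

For a given $n$, the divisors that can occur have bounded degree. So there is
a constant $k_n$ such that every $y\in\fl_0$ acts with norm at most
$k_n\sup_t|y(t)|$ in those $U_\Delta$. The same bound holds on every member of
$\cC_n$. To see this, pass to the irreducible representations of the
$C^*$-algebra generated there by $L_fG_0$; they are norm-continuous and obey
the same bound on weights. It follows that $\fA_n$ is separable, and that its
non-degenerate graded representations are exactly the members of $\cC_n$. It
contains the projections $p_\mu$ onto the $T$-weight spaces. We write
$K^*(\fA)=KK^*(\fA,\bC)$.

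\begin{lemma}\label{colim}
$R^{\tau+*}(L_s)=\bigoplus_\Omega\varinjlim_{q,n}K^*(\fA_n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{vaclemma}, a Fredholm representation is a finite sum, over
orbits $\Omega$, of Kasparov modules for algebras $\fA_n$. Conversely, compress
a Kasparov module to its essential subspace. Then average its operator over
$T_c$, and over the finite group generated by an orthonormal basis of $\fc$.
This changes the operator by one that is compact on each $T_c$-weight space,
and yields a Fredholm representation. These operations respect operator
homotopies and degenerate modules. Those two relations define $KK$ for
separable algebras \cite[\S18.5]{bl}, and each instance of a relation in
Definition \ref{fred} takes place at some finite stage.
\end{proof}

\section{The highest-weight filtration}

For $\lambda\in\Lambda^\flat$, let $\fD_\lambda$ be the $C^*$-algebra whose
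representations are the $\tau$-representations of
$Q_\lambda\ltimes\Cliff(\fc)$ on which $T$ has weight $\lambda$. It is a twisted
crossed product of $\Cliff(\fc)$ by the virtually abelian group $\pi_\lambda$.

\begin{proposition}\label{filt}
For $\lambda\in O_n$, there is a periodic exact sequence
\[
\cdots\to K^*(\fA_{n-1})\to K^*(\fA_n)\xrightarrow{\ w_\lambda\ }
K^*(\fD_\lambda)\to K^{*+1}(\fA_{n-1})\to\cdots
\]
in which $w_\lambda$ compresses a Kasparov module to its $\lambda$-weight space.
\end{proposition}

\begin{proof}
We may assume that $\lambda_0=\sum d_j\varpi_j$ is dominant. Put $p=p_\lambda$.
The projections $p_\mu$, $\mu\in O_n$, are all conjugate, so a representation
of $\fA_n$ factors through $\fA_{n-1}$ exactly when it kills $p$. The kernel of
$\fA_n\to\fA_{n-1}$ is thus the ideal generated by $p$, and $\fB=p\fA_np$ is a
full corner in it. We shall show that $\fB$ is nuclear and that the natural
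map $\fD_\lambda\to\fB$ is a homotopy equivalence. By induction, the $\fA_n$ are
then nuclear, so the extension is semi-split. Its exact sequence in graded
$KK$-theory \cite{sk} is the one claimed.

\step{Step 1: the identity component.}
Let $\fA^\circ\subset\fA_n$ be generated by the $\gamma e_\omega$ with
$\gamma\in(M^\circ)^\tau$. Its irreducible representations are those of
\S\ref{eval} with weights in $O_1\cup\dots\cup O_n$ and with $b\in B$. Each of
these does occur in a member of $\cC_n$, obtained by tensoring with
$\Cliff(\fc)$ and inducing to $M$. By \eqref{extreme} and the ordering of the
orbits, all $(b,\Delta)$ of highest weight $\lambda$ with $b\in B$ are among
them. Moreover, $p$ has rank one in these and vanishes in all the others.
Hence $p\fA^\circ p$ is commutative, and its spectrum is in bijection with
\[
X=B\times\prod_j\Sym^{d_j}\Sigma_j .
\]
The matrix coefficient $\langle\gamma v_\Delta,v_\Delta\rangle=
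\prod\langle\gamma v_{x_i},v_{x_i}\rangle$ is continuous in $\Delta$, and $X$
is compact. So $p\fA^\circ p=C(X)$.

\step{Step 2: the other components.}
Write $\gamma\in M^\tau$ as $\gamma_1m$, with $\gamma_1$ over $M^\circ$ and $m$
over $N^\flat$. Then $p\gamma p=p\gamma_1p_{m\lambda}m$. By \eqref{extreme}, no
irreducible representation of $\fA^\circ$ has both $\lambda$ and $m\lambda$ as
weights unless they are conjugate under $N\cap M^\circ$. So either
$p\gamma p=0$, or we can change the factorisation to make $m$ fix $\lambda$.
Since $W'_\lambda\subset(N\cap M^\circ)/T$, we can further arrange that
$m\in Q_\lambda^\tau$. Thus $\fB$ is the closed span of the products $hcm$,
with $h\in C(X)$, $c\in\Cliff(\fc)$ and $m\in Q^\tau_\lambda$.

Put $P=Q_\lambda\cap M^\circ$. For $x=(b,\Delta)\in X$, the group $P^\tau$ acts
on $v_\Delta$ by a character $\rho(x)$ which extends $\lambda$. The generators
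of $\fB$ satisfy these relations: $C(X)$ commutes with $\Cliff(\fc)$; the group
$Q^\tau_\lambda$ acts on both by conjugation; and each $m\in P^\tau$ equals the
function $x\mapsto\rho(x)(m)$. Let $\fB'$ be the universal algebra with these
relations. It is a twisted crossed product of $C(X)\otimes\Cliff(\fc)$ by the
amenable group $Q_\lambda/P\subset\pi_0M$, and is therefore nuclear.

The surjection $\fB'\to\fB$ is injective on $C(X)\otimes\Cliff(\fc)$, since
Clifford algebras are simple as graded algebras. The class $\cC_n$ is stable
under tensoring with $\ell^2(\pi_0M)$. Compressing such a tensor product to the
basis vector of the identity gives a conditional expectation on $\fB$ which
kills $hcm$ for $m\notin P^\tau$. It is compatible with the canonical
expectation on $\fB'$, which is faithful by amenability. Hence $\fB'=\fB$.

\step{Step 3: the map $\rho$.}
The affine Weyl group $(N\cap M^\circ)/T$ of $\fl_0$ is the semi-direct product
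of its finite Weyl group with the lattice
$H^1(\Sigma;\bZ)=\bigoplus\bZ\eta_j$; see \cite[Appendix A]{fht3}. The vector
$\eta_j$ is perpendicular to the mirror of the simple reflection $s_j$. It is
represented by a geodesic loop $u_j\in C^\infty(\Sigma,\bT)$ which has degree
one and constant speed on $\Sigma_j$, and equals $1$ elsewhere.

The stabiliser of $\lambda$ in this group is generated by the whole lattice
and the $s_j$ with $d_j=0$. Its subgroup $W'_\lambda$ is generated by the $s_j$
and $\eta_j$ with $d_j=0$. Therefore
\[
P/T\cong\bigoplus_{d_j>0}\bZ\eta_j .
\]
Lift the generator $\eta_j$ to $P^\tau$ by multiplying $u_j$ with
representatives of reflections in $W'_\lambda$, chosen in their root subgroups.
Those subgroups fix $v_\Delta$: their roots $\alpha$ are orthogonal to
$\lambda_0$, so $\lambda\pm\alpha$ are not weights, by \eqref{extreme}.

Let $Y$ be the space of characters of $P^\tau$ extending $\lambda$. It is not
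empty, so evaluation on our lifts identifies it with $\prod_{d_j>0}\bT$. The
map $\rho:X\to Y$ becomes
\[
\rho(b,\Delta)_j=\prod_{x\in\Delta\cap\Sigma_j}u_j(x),
\]
with the points counted with multiplicity. The algebra $\fD_\lambda$ has the
presentation of Step 2 with $Y$ in place of $X$, and the map
$\fD_\lambda\to\fB$ is induced by $\rho$.

\step{Step 4: a retraction.}
For $d>0$, view $\Sym^d(\bR/\bZ)$ as the space of non-decreasing real sequences
$(x_k)_{k\in\bZ}$ with $x_{k+d}=x_k+1$, modulo shifts of the index. Move each
sequence linearly to the arithmetic progression of step $1/d$ with the same
value of $x_1+\dots+x_d$. This commutes with shifts and with rotations of the
circle, and preserves the sum in $\bR/\bZ$. It retracts the symmetric power
onto the space of regular $d$-gons, which the sum maps homeomorphically to
$\bR/\bZ$.

Apply this on each $\Sigma_j$, and contract $B$ linearly to $0$. We obtain a
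section $s:Y\to X$ of $\rho$, and a homotopy from $\mathrm{id}_X$ to $s\rho$
that preserves the fibres of $\rho$. An element of $Q_\lambda$ acts on the
fibres $\fg_0$ by automorphisms whose outer class is locally constant along the
circle. So it acts on $\Sigma$ by a covering transformation, which is an
orientation-preserving isometry, and it acts linearly on $B$. The section and
the homotopy are therefore equivariant.

Equivariant maps over $Y$ respect the presentations in Steps 2 and 3. Hence
$s$ induces a homomorphism $\fB\to\fD_\lambda$ which is homotopy inverse to
$\fD_\lambda\to\fB$.
\end{proof}

\part{From representations to $K$-theory}

\section{The Dirac family}

\sub{Construction.}\label{family}
Let $(H,F)$ be a Fredholm representation. For $a\in\cA$, define $D_a$ on the
subspace where $Z$ has weight $\omega$ by
\[
D_a=D_a^\times+\psi\bigl(\pr(\omega-\tk a)\bigr).
\]
In the second term, $\tk$ is applied to the $\fz$-component of $a$ and the
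result is restricted to $\fz$. This family is $\Gamma$-equivariant. It commutes,
in the graded sense, with every operator that commutes with $J$ and
$\Cliff(\fr)$.

If $S$ is $J$-compact, then $S(1+D_a^2)^{-1}$ is compact. Indeed, $D_a$ has
compact resolvent on each irreducible of $J\ltimes\Cliff(\fr)$. Furthermore,
the weights $\omega$ lie in finitely many cosets of a lattice in $\kappa(\fz)$,
so $|\pr(\omega-\tk a)|$ tends to infinity with $\omega$.

Next, consider the odd self-adjoint $J$-compact perturbations of $F$. They form
a complete affine space, on which $\Gamma$ acts by isometries. The action is
norm-continuous, because $J$ acts trivially and $L_0$ is norm-continuous on
$H$. Average $F$ over the compact stabiliser of a point of $\cA$, extend
equivariantly to a tube around its orbit, and patch with an invariant partition
of unity. This gives a norm-continuous equivariant family $F_a$ of
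perturbations of $F$, unique up to linear homotopy. Put
\begin{equation}\label{Phi}
\Phi_a=(D_a+F_a)(1+D_a^2)^{-1/2},\qquad\text{so that}\qquad
\Phi_a^2-1=(F_a^2-1)(1+D_a^2)^{-1}.
\end{equation}
The $\Phi_a$ are odd, self-adjoint, equivariant and norm-continuous in $a$,
and $\Phi_a^2-1$ is compact. They define a class
$\Phi(H,F)\in K^{\tau+*}_\Gamma(\cA)$. Degenerate representations give zero,
and homotopies of $F$ give homotopic families. So $\Phi$ is a homomorphism on
$R^{\tau+*}(L_s)$. Different choices of $\tk$ are linearly homotopic and give
the same map.

\sub{Restriction to $\ft$.}\label{restr}
For $\xi\in\ft$, both $D_\xi$ and $F_\xi$ preserve $H^\natural$. On its orthogonal
complement, $D_\xi$ is invertible by Proposition \ref{FHT}, and so is
$\Phi_\xi$, since $\Phi_\xi^2\ge D_\xi^2(1+D_\xi^2)^{-1}$. The restriction of
$\Phi(H,F)$ to $K^{\tau+*}_N(\ft)$ is therefore carried by $H^\natural$, where
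\begin{equation}\label{bott}
D_\xi=\psi\bigl(\pr(\mu-\tk\xi)\bigr)\quad\text{on the weight space }
H^\natural_\mu .
\end{equation}

For $\lambda\in\Lambda^\flat$, define
\[
\beta_\lambda:K^*(\fD_\lambda)\longrightarrow
K^{\tau+*}_{Q_\lambda}(E_\lambda)_\lambda
\]
by the same recipe: given a Kasparov module, choose an equivariant family of
compact perturbations of its operator over $E_\lambda$, and combine it as in
\eqref{Phi} with $\psi(\pr(\lambda-\tk\xi))$. Then the $\lambda$-component of
the map in Theorem \ref{thm3} satisfies
\begin{equation}\label{compat}
\res_\lambda\Phi(H,F)=\beta_\lambda\bigl[H^\flat_\lambda,\;p_\lambda Fp_\lambda\bigr].
\end{equation}

\section{The isomorphism}

\begin{lemma}\label{kas}
$\beta_\lambda$ is an isomorphism.
\end{lemma}

\begin{proof}
The direction of $E_\lambda$ contains $\fz\oplus\ft_\times$, so
$\xi\mapsto\pr(\lambda-\tk\xi)$ is an equivariant affine surjection
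$E_\lambda\to\fc$. If $E'$ is its zero set, orthogonal projection gives an
equivariant splitting $E_\lambda\cong E'\times\fc$.

The group $\pi_\lambda$ acts on $E'$ properly and isometrically. The action is
also cocompact. To see this, note that the translations in $W$ killed by
$\kappa$ fix $\lambda$ and span $\ker\kappa$. So $W_\lambda$ acts cocompactly on
the zero set of $\pr(\lambda-\tk\xi)$ in $\ft$, and $E'/\pi_\lambda$ is a closed
subset of that quotient.

Tensor $\Cliff(\fc)$ with the compact operators on a graded projective
representation of $\pi_\lambda$, so as to absorb the cocycle and the grading.
This gives a $\pi_\lambda$-algebra $A$ with
$K^*(\fD_\lambda)=KK_*^{\pi_\lambda}(A,\bC)$. In the definition of
$\beta_\lambda$, we may pull back the family of perturbations from $E'$. Then
$\beta_\lambda$ is the inflation map
\[
KK_*^{\pi_\lambda}(A,\bC)\longrightarrow RKK_*^{\pi_\lambda}(E';A,\bC),
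\]
followed by the product with the Bott class of $\fc$. By cocompactness, the
target of inflation is the twisted equivariant $K$-theory of $E'$, with
Clifford coefficients. The Bott product is then the Thom isomorphism.

It remains to quote Kasparov's theorem: if a countable amenable group acts
properly and isometrically on a Euclidean space, inflation to that space is an
isomorphism for all separable coefficient algebras. This is the identity
$\gamma=1$; see \cite[\S\S4--5]{kas}, and also \cite{hk} with
\cite[Theorem 7.1]{mn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\Omega$ and $q$, choose $\lambda_i\in O_i$, and put
\[
\mathcal K_n=\bigoplus_{i\le n}K^{\tau+*}_{Q_{\lambda_i}}(E_{\lambda_i})_{\lambda_i}.
\]
By \eqref{compat}, $\res\circ\Phi$ maps $K^*(\fA_n)$ into $\mathcal K_n$, and its
last component is $\beta_{\lambda_n}w_{\lambda_n}$. We claim that this map is
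bijective, and argue by induction from $\fA_0=0$.

The isomorphism $K^*(\fA_{n-1})\to\mathcal K_{n-1}\subset\mathcal K_n$ factors
through $K^*(\fA_n)$. So the first arrow in Proposition \ref{filt} is injective
in both degrees, and the boundary maps vanish. We obtain a commutative diagram
with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&K^*(\fA_{n-1})&\to&K^*(\fA_n)&\to&K^*(\fD_{\lambda_n})&\to&0\\
&&\downarrow&&\downarrow&&\phantom{\scriptstyle\beta_{\lambda_n}}\downarrow{\scriptstyle\beta_{\lambda_n}}\\
0&\to&\mathcal K_{n-1}&\to&\mathcal K_n&\to&\mathcal K_n/\mathcal K_{n-1}&\to&0
\end{array}
\]
Lemma \ref{kas} and the five lemma prove the claim. As $\Omega$ and $i$ vary,
the $\lambda_i$ represent each $W$-orbit of semi-regular weights once. By Lemma
\ref{colim} and Theorem \ref{thm3}, $\Phi$ is an isomorphism. Its
$R(G)$-linearity is Proposition \ref{linear} below.

Finally, let $\tau$ be regular. Each $\Omega$ then carries a single orbit
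$O_1$, and $\fA_1$ is Morita equivalent to the finite-dimensional algebra
$\fD_\lambda$. Its $K$-homology is the Grothendieck group of finite-dimensional
graded modules, modulo those with a super-symmetry. Thus $R^{\tau+*}(L_s)$ is
the group of \cite[\S1.3]{fht3}, generated by representations with $F=0$. For
these, \eqref{Phi} is the bounded transform of the Dirac family of
\cite[\S13]{fht3}.
\end{proof}

\part{Complements}

\section{Fusion with $G$-representations}\label{fusion}

Let $U$ be a finite-dimensional representation of $G$, on which loops act by
evaluation at $t=0$. For a Fredholm representation $(H,F)$, the part of
$H^\natural\otimes U$ with weights in $\Lambda^\flat$ is a vacuum module. Each of
its $T_c$-weight spaces is a finite sum of products of weight spaces of the two
factors, so $F\otimes1$ satisfies the compactness conditions. We define
$(H,F)*U$ as the Fredholm representation that corresponds to it under Lemma
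\ref{vaclemma}. This is a form of the Kac--Walton rule; compare
\cite[\S16]{fht3}. When $\fl_\times=0$, it is simply the tensor product with
the evaluation representation.

\begin{proposition}\label{linear}
$\Phi((H,F)*U)=\Phi(H,F)\cdot[U]$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm3}, it is enough to compare the images under $\res_\lambda$
for $\lambda\in\Lambda^\flat$. By \S\ref{restr}, the image of the right-hand side
is carried by the finite sum
\[
(H^\natural\otimes U)_\lambda=\bigoplus_\mu H^\natural_\mu\otimes U_{\lambda-\mu},
\]
with the operator \eqref{bott} on the $\mu$-th term. Replace $\mu$ in
\eqref{bott} by $(1-t)\mu+t\lambda$, for $0\le t\le1$. This is a
$Q_\lambda$-equivariant homotopy through bounded perturbations. At $t=1$ we
reach the image of the left-hand side, by \eqref{compat}.
\end{proof}

For regular $\tau$ and positive energy, the fusion product defined by
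holomorphic induction satisfies the same identity \cite[Theorem 16.6]{fht3}.
Since $\Phi$ is injective, the two actions of $R(G)$ agree.

\section{The trivial extension}

\begin{proof}[Proof of Theorem \ref{thm1}]
The additive isomorphism is Theorem \ref{thm2}. Here $D_a=0$, and the algebras
$\fA_n$ are unital. Tensor products of representations define homomorphisms
from finite sums of these algebras to their tensor products. The external
Kasparov product therefore makes $R^*(L)$ into a ring.

Choose finitely many local sections of the holonomy map that cover $fG^\circ$.
They define a proper Lie groupoid $\mathcal G$, equivalent to the quotient
stack of $\cA$ by $\Gamma$, together with a continuous homomorphism
$\mathcal G\to L$. As $F_a$ is a compact perturbation of $F$, the map $\Phi$ is
pull-back along this homomorphism, in equivariant $KK$-theory for groupoids
\cite{lg}. The connection and positivity conditions that characterise a
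Kasparov product are inherited by the constant family. On $\mathcal G$, that
product is the cup product of $K^*_G([fG^\circ])$. So $\Phi$ is multiplicative.

Now let $G$ be connected, and apply Theorem \ref{thm3} with $f=1$. Since
$\kappa=0$, every weight is semi-regular, and the orbits correspond to the
dominant weights. The group $W_\lambda$ is the semi-direct product of $\pi_1T$
with the Weyl group of $G_\lambda$, and $W'_\lambda$ is the affine Weyl group of
$G_\lambda$. Hence $\pi_\lambda=\pi_1G_\lambda$. It acts on
$E_\lambda\cong\bR^{r_\lambda}$ by translations, through a full lattice, with its
torsion subgroup as kernel.

The character $\lambda$ extends to $G_\lambda$, and so, by evaluation, to
$Q_\lambda$. Tensoring with this extension identifies the $\lambda$-summand with
the untwisted group $K^*_{\pi_\lambda}(E_\lambda)$. This is the tensor product of
$R(\mathrm{Tors}\,\pi_1G_\lambda)$ with the $K$-theory of an
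$r_\lambda$-dimensional torus.
\end{proof}

\part*{Appendix}
\appendix
\section{Twistings that come from central extensions}

\begin{proposition}
A twisting of $K_G([fG^\circ])$ comes from a graded central extension of $L$
if and only if its class restricts to zero in $H^3(Z;\bZ)$ along $z\mapsto fz$.
In particular, every twisting does so if $\dim\fz\le2$.
\end{proposition}

\begin{proof}
We may replace $L$ by $\Gamma$. Twistings are classified, as a set, by
$H^1(B\Gamma;\bZ/2)\times H^3(B\Gamma;\bZ)$ \cite{fht1}, and the first factor
is the set of gradings of $\Gamma$. For the second we use smooth group
cohomology, that is, the cohomology of sheaves of smooth functions on the stack
$B\Gamma$ \cite{bry,ww}. There is an exact sequence
\[
H^2_{\mathrm{sm}}(\Gamma;\bT)\to H^3(B\Gamma;\bZ)\xrightarrow{\ o\ }
H^3_{\mathrm{sm}}(\Gamma;\bR),
\]
whose first term classifies central extensions.

Let $\Pi=\pi_1Z$, embedded in $\Gamma$ as a group of geodesic loops. The map in
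the statement is $Z=B\Pi\to B\Gamma$. For the lattice $\Pi$, the map $o$ is
injective. The condition is therefore necessary.

For the converse, let $G'$ be the simply connected group with Lie algebra
$[\fg,\fg]$, and put $\Gamma'=L_fG'\times Z\times\Pi$. The homomorphism
$\Gamma'\to\Gamma$ has finite central kernel, and its image is open of finite
index. Pull-back on $H^3_{\mathrm{sm}}(-;\bR)$ is therefore injective, by
averaging over the kernel and by transfer. So it suffices to show that $o$
vanishes on the pulled-back class. As $BL_fG'$ is $2$-connected,
\[
H^3(B\Gamma';\bZ)=H^3(BL_fG')\ \oplus\ H^2(BZ)\otimes H^1(B\Pi)\ \oplus\
H^3(B\Pi).
\]
The first two summands consist of classes of central extensions
\cite[Proposition 9.8 and (3.4)]{fht3}. The component in the third vanishes by
hypothesis.
\end{proof}

\end{document}
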